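# VOLUME-FREE BOUNDS FOR THE LATTICE APPROXIMATION OF GIBBS MEASURES

Claude

*Autonomous unpublished manuscript*

Eichelsbacher and Reinert [*Ann. Appl. Probab.* **18** (2008) 1588–1618] bounded the total variation distance between the particle numbers of a lattice gas and of its continuum limit. We determine this distance, up to an error of optimal order that does not depend on the volume, for locally stable interactions of finite range with strong spatial mixing. In particular, if the lattice activity is chosen so that the means agree, the distance is controlled by the mesh alone. For hard spheres at equal activities we compute the leading term. In the plane, finding the largest volumes for which the approximation holds is equivalent to the Gauss circle problem.

## 0. Introduction

For a sum of $n$ independent indicators with success probability $p$, coupling bounds the error of Poisson approximation by $np^2$, whereas Stein's method gives $p$; see [1, 2]. For the ideal lattice gas this says that the error depends on the mesh and not on the size of the container. We prove the corresponding statement for interacting particles.

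Let $S$ be the number of particles of a continuum gas with activity $z$ in a rectangle $A$. Let $S_n$ be the number of particles of its lattice version, with activity $z_n$. Chayes and Klein [3] proved that $S_n$ converges to $S$ in distribution for fixed $A$. Eichelsbacher and Reinert [7], Theorem 4.2, bounded the total variation distance in terms of a Stein factor and ratios of configuration integrals. Our main result, Theorem 4.1, is

$$(0.1)\qquad \left|\,d_{\rm TV}(S_n,S)-\Psi\left(\frac{|ES_n-ES|}{\sqrt{\operatorname{Var}S}}\right)\right|\le C(\varepsilon_n+|z_n-z|).$$

Here $\Psi(x)=2\Phi(x/2)-1$, where $\Phi$ is the standard normal distribution function. The number $\varepsilon_n$ is the discretization error of the interaction per unit volume, which is at most of the order of the mesh in standard models. The constant $C$ does not depend on $A$. It follows that the distance is $O(\varepsilon_n)$ when the means agree and $O(\varepsilon_n\sqrt{|A|})$ when $z_n=z$. Both orders are attained.

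To our knowledge, all earlier bounds for interacting gases grow with the volume. The Stein factors of [7] have been refined in [6, 8], but even with the exact factor the bound of [7] is at least of order $\varepsilon_n\sqrt{|A|}$ for the ideal gas; see Section 4.1. Schuhmacher and Stucki [18] compare entire point processes. For the particle number their method gives the order $\varepsilon_n|A|$, times a Stein factor which they bound uniformly in $A$ at low activity. Friedrich et al. [9] approximate hard-core partition functions, with a mesh that shrinks as the volume grows. For lattice spin systems with strong spatial mixing, Lin, Smith and Zhao [13] obtain perturbation bounds involving the square root of the volume.

In Section 1 we join the two gases by a path of Gibbs measures. This already gives a bound without Stein factors in the full generality of [7]. We then show that mixing of the continuum gas persists along the path, by a finite-size argument in the spirit of Dobrushin and Shlosman [4].

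Section 2 contains two approximate Stein identities for the particle number. They show that discretizing and changing the activity move its law in the same direction, up to an error independent of the volume. Two ingredients are classical: conditioning outside a sparse array of blocks [5, 16], and expanding over growing neighbourhoods [19]. In Section 3 we integrate these identities.

Section 4 proves (0.1) and treats three examples. The last one is the hard-sphere gas, whose rate of convergence is governed by the lattice point discrepancy of the ball. A connection of this kind was proposed on heuristic grounds, for critical parameters, by Moghaddam, Kim and Fisher [15].

The hypotheses for (0.1) are stronger than those of [7], and we do not compute $C$. Section 4.2 shows that some strengthening is necessary: in the class of [7], the condition $\varepsilon_n|A|\to0$ cannot be relaxed for any choice of $z_n$.

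## 1. Gibbs measures on the lattice and in the continuum

### 1.1. *A path between the two measures*

Let $A\subset\mathbb R^d$ be a rectangle with all sides at least $1$, cut by a product grid into *cells* of diameter at most $1$. Each cell contains one *site*, and $q(x)$ is the site of the cell containing $x$. The index $n$ labels the grid, and $A$ may depend on $n$.

Let $f_k:A^k\to[0,\Lambda^k]$ be symmetric and measurable, with $f_0=1$. For a configuration $\xi=\sum_{i\le k}\delta_{x_i}$ write $f(\xi)=f_k(x_1,\dots,x_k)$. For a finite measure $\nu$ on $A$, define the law $P_\nu$ of a random configuration $\Xi$ by

$$(1.1)\qquad E_\nu G(\Xi)=\frac1{Z(\nu)}\sum_{k\ge0}\frac1{k!}\int_{A^k}G\Big(\sum_{i\le k}\delta_{x_i}\Big)f_k(x)\,\nu^k(dx),$$

where $Z(\nu)$ normalizes. Put $N=\Xi(A)$.

Let $\alpha_0$ be Lebesgue measure on $A$, let $\alpha_1$ be its image under $q$, and let $\alpha_t=(1-t)\alpha_0+t\alpha_1$. Then $S$ and $S_n$ have the laws of $N$ under $z\alpha_0$ and $z_n\alpha_1$, respectively. These are the laws (4.3) and (4.1) of [7]. If the $f_k$ vanish when two arguments coincide, $S_n$ is a sum of dependent indicators.

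Let $(\nu_t)$ be continuously differentiable in total variation, and let $u$ grow at most polynomially. Termwise differentiation of (1.1) gives

$$(1.2)\qquad \frac d{dt}E_{\nu_t}u(N)=\sum_{k\ge0}\frac{u(k+1)-E_{\nu_t}u(N)}{Z(\nu_t)\,k!}\int_{A^k}\int_Af_{k+1}(x,y)\,\dot\nu_t(dx)\,\nu_t^k(dy).$$

**PROPOSITION 1.1.** *With $\nu_t=(1-t)z\alpha_0+tz_n\alpha_1$,*

$$d_{\rm TV}(S_n,S)\le\int_0^1\sum_{k\ge0}\frac1{Z(\nu_t)k!}\int_{A^k}\int_A\big|z_nf_{k+1}(q(x),y)-zf_{k+1}(x,y)\big|\,dx\,\nu_t^k(dy)\,dt.$$

PROOF. Integrate (1.2) for $0\le u\le1$, using $\dot\nu_t=z_n\alpha_1-z\alpha_0$. □

### 1.2. *Local interactions*

Call $\xi$ *admissible* if $f(\xi)>0$, and in that case put $\lambda(x\mid\xi)=f(\xi+\delta_x)/f(\xi)$. For a Borel set $V\subset A$ and an admissible $\tau$ in $A\setminus V$, let $P^\tau_{V,\nu}$ be given by (1.1) with weight $f(\cdot+\tau)/f(\tau)$ and measure $\mathbf 1_V\nu$. Write $\|P-P'\|_U$ for the total variation distance between the laws of the configuration in $U$. Let $B_x$ be the open unit ball around $x$, and $|B|$ its volume.

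**ASSUMPTION 1.2.**

(A1) *Local stability:* $f(\xi+\delta_x)\le\Lambda f(\xi)$ for all $x,\xi$, and $f_1\ge1/\Lambda$.

(A2) *Finite range:* $\lambda(x\mid\xi)$ depends on $\xi$ only through its restriction to $B_x$.

(A3) *Strong spatial mixing of the continuum gas:* there are $K,\gamma>0$ such that, for Borel $U\subset V\subset A$ and admissible $\tau,\tau'$ in $A\setminus V$,

$$\|P^\tau_{V,z\alpha_0}-P^{\tau'}_{V,z\alpha_0}\|_U\le K(1+|U|)\,e^{-\gamma\operatorname{dist}(U,\,\operatorname{supp}(\tau-\tau'))}.$$

Any finite range reduces to (A2) by scaling. Many-body and inhomogeneous interactions are allowed. Assumption 1.2 is in force unless we say otherwise. The positive constants $c,C$ and those implicit in $O(\cdot)$ depend only on $d,z,\Lambda,K,\gamma$.

We use the following standard consequences of (A1) and (A2). Subconfigurations of admissible configurations are admissible. The law $P^\tau_{V,\nu}$ is the conditional law in $V$ given the configuration $\tau$ outside $V$. It depends only on the points of $\tau$ at distance less than $1$ from $V$, and it factorizes over parts of $V$ at mutual distance at least $1$. The Georgii–Nguyen–Zessin identity

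$$(1.3)\qquad E_\nu\int G(x,\Xi-\delta_x)\,\Xi(dx)=E_\nu\int G(x,\Xi)\lambda(x\mid\Xi)\,\nu(dx)$$

holds, as does its analogue for $P^\tau_{V,\nu}$. Under all these laws, the $k$th factorial moment of $\Xi(U)$ is at most $(\Lambda\nu(U))^k$, and $\Xi(U)=0$ has probability at least $e^{-\Lambda\nu(U)}$. Formula (1.2) becomes

$$(1.4)\qquad \frac d{dt}E_{\nu_t}u(N)=\int_AE_{\nu_t}\big[\lambda(x\mid\Xi)\{u(N+1)-E_{\nu_t}u(N)\}\big]\,\dot\nu_t(dx).$$

In each coordinate, group consecutive grid intervals into intervals of length between $1$ and $3$. This partitions $A$ into *blocks* $Q_i$, indexed by a box $I\subset\mathbb Z^d$, and each block is a union of cells. We have $3^{-d}|A|\le\#I\le|A|$. The distance $|i-j|$ between blocks is taken in the maximum norm, so that blocks at distance at least $2$ do not interact. A subset of $I$ is identified with the union of its blocks.

The discretization error is

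$$\varepsilon_n=\sup_{i\in I}\ \sup_{\xi\text{ admissible}}\ \frac1{1+\xi(Q_i)}\int_{Q_i}|\lambda(q(x)\mid\xi)-\lambda(x\mid\xi)|\,dx.$$

Under (A1) alone, at every activity, Proposition 1.1 gives

$$(1.5)\qquad d_{\rm TV}(S_n,S)\le|A|\big\{\Lambda|z_n-z|+z(1+\Lambda\max(z,z_n))\varepsilon_n\big\}.$$

**EXAMPLE 1.3 (Mixing).** Let $f_k(x)=\exp(-\sum_{i<j}\phi(x_i-x_j))$, where $\phi\ge0$ vanishes outside the open unit ball. Michelen and Perkins [14] proved that, for $z\int(1-e^{-\phi})<e$, there are $K,\gamma$ such that

$$\|P_{a\,dx}-P_{a'dx}\|_U\le K|U|e^{-\gamma\operatorname{dist}(U,\,\operatorname{supp}(a-a'))}$$

for all boundedly supported activity functions $a,a'\le z$. A boundary condition only lowers the activity, and only within distance $1$ of its points. Hence (A3) holds uniformly in $A$. Göbel et al. [10] prove the same estimate up to their spectral threshold. For hard spheres this covers $z|B|\le7.5$ when $d=2$ and $z|B|\le11.6$ when $d=3$.

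For a general interaction satisfying (A1) and (A2), condition (A3) holds if $z\Lambda|B|<1$. To see this, couple as in [18] the spatial birth–death processes with unit per capita death rate and boundary conditions $\tau,\tau'$. Births are shared as far as possible, and shared points die together. In equilibrium, the intensity $u(x)$ of unshared points equals the mean absolute difference of the two birth rates at $x$. Thus $u\le z\Lambda$, and $u(x)\le z\Lambda\int_{B_x}u$ whenever $B_x$ misses $\operatorname{supp}(\tau-\tau')$. Now iterate and integrate over $U$.

**EXAMPLE 1.4 (Discretization error).** Let the cells have diameter at most $h$. If $\lambda(\cdot\mid\xi)$ is Lipschitz uniformly in $\xi$, as for the area-interaction model, then $\varepsilon_n$ is at most a constant times $h$.

The same holds for hard spheres and the Strauss model, where $\lambda(x\mid\xi)=\vartheta^{\xi(B_x)}$ with $0\le\vartheta<1$. This is the probability that a random thinning $\xi'$ of $\xi$ misses $B_x$. The events for $x$ and $q(x)$ can differ only if $|\operatorname{dist}(x,\xi')-1|\le h$. Keep only the points of $\xi'$ within distance $2$ of $Q_i$, and let $v(r)$ be the volume of their $r$-neighbourhood. Since Voronoi cells are star-shaped, $v(r)/r^d$ is nonincreasing, a fact which goes back to Kneser. So $v(1+h)-v(1-h)=O(h)$.

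Forbidding double occupation of a site adds at most $\Lambda h^d$ to $\varepsilon_n$.

### 1.3. *Mixing along the path*

Given $\delta_0\in(0,z/2]$, call $\nu=\zeta\mathbf 1_{A'}\alpha_t$ *nearby* if $|\zeta-z|\le\delta_0$ and one of the following holds:

- $t=0$ and $A'\subset A$ is Borel;
- $t\in[0,1]$, $\varepsilon_n\le\delta_0$ and $A'$ is a union of cells.

**LEMMA 1.5.** *There is a constant $\delta_0>0$ with the following property. Let $\nu$ be nearby and $U\subset V\subset I$. If $\tau,\tau'$ are admissible configurations outside $V$ that differ only in a set $J$ of blocks, then*

$$\|P^\tau_{V,\nu}-P^{\tau'}_{V,\nu}\|_U\le C\,\#J\,e^{-c\operatorname{dist}(U,J)}.$$

PROOF. Let $\ell\ge2$ be an integer, to be chosen.

*Step 1: bounded regions.* Let $W\subset I$ have at most $(4\ell+1)^d$ blocks, and let $\omega$ be admissible outside $W$. Let $R$ be the kernel that moves each point $x$ to $q(x)$, independently with probability $t$. We claim that

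$$(1.6)\qquad d_{\rm TV}\big(P^\omega_{W,\nu},\,P^\omega_{W\cap A',z\alpha_0}R\big)\le C_\ell\,\delta_0.$$

Let $\Pi$ be a unit rate Poisson process on $W\cap A'$, and let $w=|W\cap A'|$. Let $\Pi'$ arise from $\Pi$ through $R$. Then $\Pi'$ is Poisson with intensity $\alpha_t$ on $W\cap A'$. The two measures in (1.6) are the laws of $\Pi'$ under densities proportional to

$$a=\zeta^{\Pi(W)}\frac{f(\Pi'+\omega)}{f(\omega)}\qquad\text{and}\qquad b=z^{\Pi(W)}\frac{f(\Pi+\omega)}{f(\omega)}.$$

Their distance is at most $E|a-b|/Eb$, and $Eb\ge e^{-w}$. Moving the points one at a time and using the definition of $\varepsilon_n$, we get

$$e^wE|a-b|\le\sum_{k\ge1}\frac1{k!}\Big\{|\zeta^k-z^k|(\Lambda w)^k+z^kk(\Lambda w)^{k-1}(\#W+k)\varepsilon_n\mathbf 1_{\{t>0\}}\Big\}.$$

This proves (1.6).

*Step 2: one scale.* Suppose that $J=\{j\}$. Put

$$\Gamma=\{i\in V:|i-j|=\ell\},\qquad W=\{i\in V:|i-j|\le2\ell\}.$$

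On $\Gamma$, both $P^\tau_{V,\nu}$ and $P^{\tau'}_{V,\nu}$ are mixtures of laws $P^\omega_{W,\nu}$. Any two of the boundary conditions $\omega$ that occur differ only at Euclidean distance at least $\ell-1$ from $\Gamma$. Since $R$ acts within blocks, (1.6) and (A3) give

$$\|P^\tau_{V,\nu}-P^{\tau'}_{V,\nu}\|_\Gamma\le\pi:=C\ell^de^{-\gamma(\ell-1)}+2C_\ell\delta_0.$$

Choose first $\ell$ and then $\delta_0$ so that $2(2\ell+1)^d\pi\le1/2$.

*Step 3: iteration.* Let $D(r)$ be the supremum of $\|P^\tau_{V,\nu}-P^{\tau'}_{V,\nu}\|_U$ over all $U\subset V$ and all admissible $\tau,\tau'$ that differ in one block $j$ with $\operatorname{dist}(j,U)\ge r$.

Let $r>\ell$, and couple the two configurations $\eta,\eta'$ on $\Gamma$ optimally. Put $V'=\{i\in V:|i-j|>\ell\}$, which contains $U$. The conditional laws on $V'$ are $P^{\bar\tau+\eta}_{V',\nu}$ and $P^{\bar\tau+\eta'}_{V',\nu}$, where $\bar\tau$ is $\tau$ with block $j$ emptied.

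We pass from $\bar\tau+\eta$ to $\bar\tau+\eta'$ by emptying the blocks of $\Gamma$ one by one and then refilling them. All intermediate configurations are admissible, and each changed block is at distance at least $r-\ell$ from $U$. Therefore

$$D(r)\le2(2\ell+1)^d\pi\,D(r-\ell)\le\tfrac12D(r-\ell),$$

and $D(r)\le2^{1-r/\ell}$. For general $J$, empty and refill the blocks of $J$ in the same way. □

## 2. Stein identities for the particle number and bounds

In this section $\nu=\zeta\alpha_t$ is nearby, $E=E_\nu$, $m=EN$ and $\sigma^2=\operatorname{Var}N$. We write $\Delta g(k)=g(k+1)-g(k)$ and $\|g\|=\sup|g|$.

Fix a block $i$, and call $\{j\in I:|j-i|=s\}$ *layer $s$*. Let $Y_s$ be the number of points in layer $s$, and put

$$M_s=Y_0+\dots+Y_s,\qquad T_s=N-M_s.$$

Let $\mathcal F_s$ be generated by the configuration in layers $0,\dots,s$. Throughout, $a$ is a nonnegative integer.

**LEMMA 2.1 (Smoothing).** *We have $\sigma^2\ge c|A|$. For bounded $g$ and all $s,a\ge0$,*

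$$|E[\Delta^2g(T_s+a)\mid\mathcal F_s]|\le C\|g\|(1+s)^d/|A|.$$

PROOF. Among the blocks at distance at least $s+2$ from $i$, let $J$ be a largest residue class modulo $4\mathbb Z^d$. Then $\#I\le4^d\#J+(2s+3)^d$, and so $(\#J+1)^{-1}\le C(1+s)^d/|A|$.

For $j\in J$, let $N_j$ count the points in the blocks at distance at most $1$ from $j$. Condition on the configuration outside all these neighbourhoods; this determines $\mathcal F_s$. The $N_j$ are then independent. The conditional probability of $N_j=0$ is at least $c$. That of $N_j=1$ is at least $c\nu(Q_j)/\Lambda$, because a point in $Q_j$ does not interact with the boundary condition. So the law of $N_j$ contains the fair Bernoulli law with some constant weight $p>0$.

Consequently the conditional law of $T_s+a$ is a mixture of translates of $\mathrm{Bin}(M,1/2)$, where $M\sim\mathrm{Bin}(\#J,p)$. The first differences of the $\mathrm{Bin}(k,1/2)$ probabilities have $\ell^1$-norm $O((k+1)^{-1/2})$, by unimodality. Writing this law as a convolution of two halves, the second differences have norm $O((k+1)^{-1})$. The bound follows from $E(M+1)^{-1}\le1/(p(\#J+1))$.

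If $J$ is instead chosen among all blocks, the conditional variance of $N$ is at least $p\,\#J/4\ge c|A|$. □

The next lemma turns a bound on $\Delta u$ into a bound on the influence of a bounded region on $u(N)$.

**LEMMA 2.2.** *Let $u$ grow at most polynomially. Suppose that, for some $\beta,p\ge0$ and all $s,a\ge0$,*

$$|E[\Delta u(T_s+a)\mid\mathcal F_s]|\le\beta(1+s+a)^p.$$

*Then, for all $r,a\ge0$,*

$$|E[u(T_r+a)\mid\mathcal F_r]-Eu(N)|\le C_p\,\beta(1+r+a)^{d(p+2)}.$$

PROOF. For an $\mathcal F_s$-measurable integer $b\ge0$, summing the hypothesis gives

$$(2.1)\qquad |E[u(T_s+a+b)-u(T_s+a)\mid\mathcal F_s]|\le\beta(1+s+a+b)^{p+1}.$$

Compare both $u(T_r+a)$ and $u(N)=u(T_r+M_r)$ with $u(T_r)$. The moment bounds of Section 1.2 give

$$(2.2)\qquad |Eu(T_r+a)-Eu(N)|\le C_p\beta(1+r+a)^{d(p+1)}.$$

Put $\psi_s=E[u(T_{s-1}+a)-u(T_s+a)\mid\mathcal F_s]$. Since $T_s=0$ for large $s$,

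$$E[u(T_r+a)\mid\mathcal F_r]-Eu(T_r+a)=\sum_{s>r}\big(E[\psi_s\mid\mathcal F_r]-E\psi_s\big).$$

We have $T_{s-1}=T_s+Y_s$. By (A2), $\psi_s$ is therefore a function of the configuration in layer $s$ alone. By (2.1), $|\psi_s|\le\beta(1+s+a+Y_s)^{p+1}$.

Lemma 1.5 shows that the law of layer $s$ given $\mathcal F_r$ is within $C(1+r)^de^{-c(s-r)}$ of its unconditional law. An optimal coupling, the Cauchy–Schwarz inequality and the moment bounds show that the $s$th summand has modulus at most

$$C_p\beta(1+r)^{d/2}e^{-c(s-r)/2}(1+s+a)^{d(p+1)}.$$

Sum over $s>r$ and add (2.2). □

**THEOREM 2.3.** *Regard expectations as functions of $(\zeta,t)$. For bounded $g$,*

$$(2.3)\qquad |\operatorname{Cov}(N,g(N))-\sigma^2E\Delta g(N)|\le C\|g\|,$$

$$(2.4)\qquad |\partial_tEg(N)-(\partial_tm)\,E\Delta g(N)|\le C\varepsilon_n\|g\|.$$

*Moreover,*

$$(2.5)\qquad c|A|\le\sigma^2\le C|A|,\qquad|\partial_tm|\le C\varepsilon_n|A|,\qquad|\zeta\partial_\zeta\sigma^2|\le C|A|.$$

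PROOF. For a fixed function $u$, (1.1) and (1.4) give

$$\zeta\partial_\zeta Eu(N)=\operatorname{Cov}(N,u(N))=\sum_{i\in I}E[G_i\{u(N+1)-Eu(N)\}],$$

$$\partial_tEu(N)=\sum_{i\in I}E[F_i\{u(N+1)-Eu(N)\}],$$

where

$$G_i=\int_{Q_i}\lambda(x\mid\Xi)\,\nu(dx),\qquad F_i=\zeta\int_{Q_i}\{\lambda(q(x)\mid\Xi)-\lambda(x\mid\Xi)\}\,dx.$$

With layers centred at $i$, both variables are $\mathcal F_1$-measurable. They satisfy $|G_i|\le C$ and $|F_i|\le C\varepsilon_n(1+M_1)$.

Suppose that $u$ satisfies the hypothesis of Lemma 2.2 for every centre $i$. Apply the lemma with $r=1$ and the $\mathcal F_1$-measurable value $a=M_1+1$. Since $M_1$ has bounded moments of all orders,

$$(2.6)\qquad|\operatorname{Cov}(N,u(N))|\le C_p\beta|A|,\qquad|\partial_tEu(N)|\le C_p\beta\varepsilon_n|A|.$$

We use (2.6) for three functions, whose coefficients are frozen at the given $(\zeta,t)$.

For $u(k)=k$ the hypothesis holds with $\beta=1$ and $p=0$. Together with Lemma 2.1, this gives the first two assertions of (2.5).

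For $u(k)=(k-m)^2$ we have $\Delta u(k)=2(k-m)+1$. By the conclusion of Lemma 2.2 for the identity function, the hypothesis holds with $\beta=C$ and $p=2d$. Since $\zeta\partial_\zeta\sigma^2=\operatorname{Cov}(N,u(N))$, the last assertion of (2.5) follows.

Finally let $u(k)=g(k)-kE\Delta g(N)$. By Lemma 2.1, the function $\Delta g$ satisfies the hypothesis of Lemma 2.2 with $\beta=C\|g\|/|A|$ and $p=d$. Hence

$$|E[\Delta g(T_s+a)\mid\mathcal F_s]-E\Delta g(N)|\le C\|g\||A|^{-1}(1+s+a)^{d(d+2)}.$$

The left-hand side equals $|E[\Delta u(T_s+a)\mid\mathcal F_s]|$. So (2.6) applies to $u$ with $\beta=C\|g\|/|A|$, and this yields (2.3) and (2.4). □

We also need a local consequence of (2.3). Its derivation through the translated Poisson distribution follows Röllin [17]. Let $\varphi=\Phi'$.

**COROLLARY 2.4.** *Uniformly in $k\in\mathbb Z$,*

$$\operatorname{Cov}(N,\mathbf 1_{\{N>k\}})=\sigma\varphi\big((m-k)/\sigma\big)+O(1).$$

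PROOF. By (2.3), the covariance equals $\sigma^2P(N=k)+O(1)$. Put $b=\lfloor m-\sigma^2\rfloor$ and $\rho=m-b$, so that $\sigma^2\le\rho<\sigma^2+1$. For $k\ge b$, let $g$ vanish on $(-\infty,b]$ and solve

$$\rho g(j+1)-(j-b)g(j)=\mathbf 1_{\{j=k\}}-\mathrm{Po}(\rho)\{k-b\},\qquad j\ge b.$$

By [2], proof of Lemma 1.1.1, $g$ is nonpositive and decreasing up to $k$, positive and decreasing after $k$, and $\Delta g(k)\le1/\rho$. Thus $\|g\|\le1/\rho$.

The left-hand side of the equation equals $\rho\Delta g(j)-(j-m)g(j)$, and it vanishes for $j<b$. Chebyshev's inequality gives $P(N<b)\le\sigma^{-2}$. Taking expectations and using (2.3), we obtain

$$P(N=k)=\mathrm{Po}(\rho)\{k-b\}+O(\sigma^{-2}).$$

For $k<b$ this follows from Chebyshev's inequality directly. The local limit theorem for the Poisson law gives $\mathrm{Po}(\rho)\{k-b\}=\rho^{-1/2}\varphi((k-m)/\sqrt\rho)+O(1/\rho)$, uniformly in $k$. Replacing $\rho$ by $\sigma^2$ costs $O(\sigma^{-3})$. □

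## 3. Comparison of distributions via their means

We first move between the lattice and the continuum at constant mean. We then change the activity of the continuum gas.

**PROPOSITION 3.1.** *There is a constant $\delta_1\in(0,\delta_0)$ with the following property. Let $\varepsilon_n\le\delta_1$, and let one of the activities $\zeta_0,\zeta_1$ be prescribed within $\delta_1$ of $z$. Then the other can be chosen within $\delta_0$ of $z$ so that $N$ has the same mean under $\zeta_0\alpha_0$ and $\zeta_1\alpha_1$. Moreover $|\zeta_1-\zeta_0|\le C\varepsilon_n$, and the two laws of $N$ are within $C\varepsilon_n$ in total variation.*

PROOF. Consider the differential equation

$$\dot\zeta_t=-\zeta_t\,\partial_tm/\sigma^2.$$

For $|\zeta-z|\le\delta_0$ and $0\le t\le1$, the right-hand side is smooth, and it is $O(\varepsilon_n)$ by (2.5). If $\delta_1$ is small, the solution through the prescribed endpoint therefore stays in this range for all $t\in[0,1]$, and $|\zeta_1-\zeta_0|\le C\varepsilon_n$.

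Since $\zeta\partial_\zeta m=\sigma^2$, the mean is constant along the solution. For $0\le g\le1$,

$$\frac d{dt}E_{\zeta_t\alpha_t}g(N)=\partial_tEg(N)-\frac{\partial_tm}{\sigma^2}\operatorname{Cov}(N,g(N)).$$

Insert (2.3) and (2.4). The terms containing $E\Delta g(N)$ cancel, and what remains is $O(\varepsilon_n)$ by (2.5). Integrate over $t$. □

**PROPOSITION 3.2.** *Let $S'$ have the law of $N$ under $z'\alpha_0$, where $|z'-z|\le\delta_0$. Then $|ES'-ES|\le C|A||z'-z|$, and*

$$\left|d_{\rm TV}(S',S)-\Psi\left(\frac{|ES'-ES|}{\sqrt{\operatorname{Var}S}}\right)\right|\le C|z'-z|.$$

PROOF. Let $P_\theta$, $m_\theta$ and $\sigma_\theta$ refer to $ze^\theta\alpha_0$, for $\theta$ between $0$ and $s=\log(z'/z)$. We have $\dot m_\theta=\sigma_\theta^2$, which proves the first assertion. By (2.5), $\dot\sigma_\theta/\sigma_\theta=O(1)$.

Fix $k\in\mathbb Z$ and put $w_\theta=(m_\theta-k)/\sigma_\theta$. Since $w\varphi(w)$ is bounded, Corollary 2.4 gives

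$$\frac d{d\theta}\Phi(w_\theta)=\varphi(w_\theta)\Big(\sigma_\theta-w_\theta\frac{\dot\sigma_\theta}{\sigma_\theta}\Big)=\frac d{d\theta}P_\theta(N>k)+O(1).$$

Integrate this. Replacing $\sigma_s$ by $\sigma_0$ costs $O(|s|)$, again because $w\varphi(w)$ is bounded. We obtain

$$P_s(N>k)-P_0(N>k)=\Phi\Big(\frac{m_s-k}{\sigma_0}\Big)-\Phi\Big(\frac{m_0-k}{\sigma_0}\Big)+O(|s|).$$

The likelihood ratio of $S'$ to $S$ is monotone, so the maximum modulus of the left-hand side is $d_{\rm TV}(S',S)$. As a function of real $k$, the main term on the right has maximum modulus $\Psi(|m_s-m_0|/\sigma_0)$. Its Lipschitz constant is at most $|m_s-m_0|/\sigma_0^2=O(|s|)$, so restricting to integer $k$ changes the maximum by $O(|s|)$. □

## 4. Application to lattice approximation

**THEOREM 4.1.** *Let Assumption 1.2 hold. There are constants $c,C,\delta_1>0$, depending only on $d,z,\Lambda,K,\gamma$, such that $c|A|\le\operatorname{Var}S\le C|A|$ and the following hold.*

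(a) *For every $z_n>0$,*

$$\left|d_{\rm TV}(S_n,S)-\Psi\left(\frac{|ES_n-ES|}{\sqrt{\operatorname{Var}S}}\right)\right|\le C(\varepsilon_n+|z_n-z|).$$

(b) *For every $z_n>0$,*

$$d_{\rm TV}(S_n,S)\le C\sqrt{|A|}\,(\varepsilon_n+|z_n-z|).$$

(c) *If $\varepsilon_n\le\delta_1$, there is exactly one $z_n$ with $ES_n=ES$. It satisfies $|z_n-z|\le C\varepsilon_n$, and for this choice*

$$d_{\rm TV}(S_n,S)\le C\varepsilon_n.$$

PROOF. The variance bounds are in (2.5). Parts (a) and (b) are trivial when $\varepsilon_n+|z_n-z|>\delta_1$.

Otherwise apply Proposition 3.1 with $\zeta_1=z_n$, and put $z'=\zeta_0$. Then $ES'=ES_n$, $d_{\rm TV}(S_n,S')\le C\varepsilon_n$ and $|z'-z|\le|z_n-z|+C\varepsilon_n$. Proposition 3.2 and the triangle inequality give (a). Part (b) follows from (a), the bound on $|ES'-ES|$ and $\Psi(x)\le x$.

Part (c) is Proposition 3.1 with $\zeta_0=z$. Uniqueness holds because $ES_n$ is strictly increasing in $z_n$. □

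**REMARK 4.2.** Let $\varepsilon_n\to0$ and $z_n\to z$, and let $A$ vary arbitrarily, with the constants in Assumption 1.2 fixed. Then $d_{\rm TV}(S_n,S)\to0$ if and only if $ES_n-ES=o(\sqrt{|A|})$.

### 4.1. *The ideal gas*

Take $n$ cells of volume $v$, and let $f_k$ be the indicator that its arguments are distinct. Then $v/2\le\varepsilon_n\le v$, and

$$S\sim\mathrm{Po}(z|A|),\qquad S_n\sim\mathrm{Bin}\Big(n,\frac{z_nv}{1+z_nv}\Big).$$

If the means agree, the lower bound of Barbour and Hall [1] reads $d_{\rm TV}(S_n,S)\ge\min(1,z|A|)\,zv/32$. So the order $\varepsilon_n$ in (a) and (c) cannot be improved.

If $z_n=z$, then $ES-ES_n=z^2v|A|/(1+zv)$. By (a), the order in (b) is attained when $|A|$ is large and $v\sqrt{|A|}\le1$.

For comparison, consider the bound of [7], Theorem 4.2, for large $|A|$ and $z_n$ near $z$. The sums of ratios of configuration integrals in it are at least of order $v|A|$, and the Poisson Stein factor has exact order $|A|^{-1/2}$. That bound is therefore at least of order $v\sqrt{|A|}$, even when the means agree.

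### 4.2. *An example with long-range interaction*

Here we drop (A2) and (A3). Keep the grid of Section 4.1, let $z=1$ and $a=|A|\to\infty$, and put

$$f_k(x)=\mathbf 1_{\{x_1,\dots,x_k\text{ distinct}\}}\sum_{j=1}^3e^{-ja}j^k\Big/\sum_{j=1}^3e^{-ja}.$$

The hypotheses of [7] and (A1) hold with $\Lambda=3$, and $v/2\le\varepsilon_n\le3v$.

**PROPOSITION 4.3.** *In this model, there are activities $z_n$ with $d_{\rm TV}(S_n,S)\to0$ if and only if $\varepsilon_n|A|\to0$.*

PROOF. Sufficiency is (1.5) with $z_n=z$.

Conversely, suppose that the distance tends to $0$. Let $\psi(k)=\log\{P(S_n=k)/P(S=k)\}$. The law of $S$ is the equal mixture of $\mathrm{Po}(a)$, $\mathrm{Po}(2a)$ and $\mathrm{Po}(3a)$. For $j=1,2,3$, the window $|k-ja|\le a/4$ thus has probability tending to $1/3$. It therefore contains some $k_j\le n$ with $\psi(k_j)\to0$.

Since $\Delta\psi(k)=\log z_n+\log(1-k/n)$, the function $\psi(k)+k^2/(2n)$ is concave on $\{0,\dots,n\}$. Hence

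$$\frac{va}8=\frac{a^2}{8n}\le\frac{(k_2-k_1)(k_3-k_2)}{2n}\le2\max_j|\psi(k_j)|\to0.\qquad\square$$

### 4.3. *Hard spheres*

Let $d\ge2$ and $\lambda(x\mid\xi)=\mathbf 1_{\{\xi(B_x)=0\}}$. Let $z$ be such that (A3) holds with the same constants for all cubes, as in Example 1.3. Take $A=[0,L)^d$, where $L\ge1$ is a multiple of $h$, with cubic cells of side $h$ and sites $h\mathbb Z^d\cap A$. Then $\varepsilon_n=O(h)$ by Example 1.4. We assume that $h$ is small enough that $\varepsilon_n\le\delta_0$ and $2\sqrt d\,h\le1$.

The lattice point discrepancy of the unit ball is

$$\mathcal E(h)=h^d\,\#(h\mathbb Z^d\cap B_0)-|B|=O(h).$$

**THEOREM 4.4.** *Let $z_n=z$. There is $\kappa=\kappa(z,d)$, positive if $z|B|<1$, such that*

$$(4.1)\qquad ES_n-ES=-\tfrac12\kappa z^2L^d\mathcal E(h)+O(h^2L^d+hL^{d-1}).$$

*Consequently,*

$$(4.2)\qquad d_{\rm TV}(S_n,S)=\Psi\left(\frac{z^2L^d|\kappa\,\mathcal E(h)|}{2\sqrt{\operatorname{Var}S}}\right)+O(h^2L^{d/2}+hL^{d/2-1}).$$

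The proof uses a locality estimate. Let $V_i$ consist of the blocks within distance $4$ of $i$. Note that the hard core bounds the number of points in a block by a constant.

**LEMMA 4.5.** *Let $G$ be a bounded function of the configuration in $V_i$, and let $\nu,\nu'$ be nearby.*

(i) $|\operatorname{Cov}_\nu(G,N)|\le CE_\nu|G|$.

(ii) *Suppose that $\nu$ and $\nu'$ agree on the blocks at distance less than $r$ from $i$. Suppose also that $|G|$ has mean at most $\beta$ under all $P^\tau_{V_i,\nu}$ and $P^\tau_{V_i,\nu'}$. Then*

$$|E_\nu G-E_{\nu'}G|+|\operatorname{Cov}_\nu(G,N)-\operatorname{Cov}_{\nu'}(G,N)|\le C\beta e^{-cr}.$$

PROOF. Conditioning on the configuration in $V_i$ and using Lemma 1.5, we get

$$(4.3)\qquad|\operatorname{Cov}_\nu(G,\Xi(Q_j))|\le Ce^{-c|i-j|}E_\nu|G|.$$

Summing over $j$ gives (i), and hence (ii) for $r\le12$.

Let $r>12$, and let $U$ consist of the blocks within distance $r/2$ of $i$. Conditioning on the blocks at distance at least $r$ and using Lemma 1.5, we get $\|P_\nu-P_{\nu'}\|_U\le Cr^de^{-cr/2}$.

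For $j\in U$, replace $G$ and $G\,\Xi(Q_j)$ by their conditional expectations given the configuration outside $V_i$. These are the same functions for $\nu$ and $\nu'$, are bounded by $C\beta$, and depend only on the configuration in $U$. So $EG$ and $\operatorname{Cov}(G,\Xi(Q_j))$ change by at most $C\beta r^de^{-cr/2}$ when $\nu$ is replaced by $\nu'$. Sum over $j\in U$, and use (4.3) for $j\notin U$. □

PROOF OF THEOREM 4.4. Put $\nu_t=z\alpha_t$, $m(\nu)=E_\nu N$ and $\nu^D=\mathbf 1_{A\setminus D}\nu$. Define

$$H_\nu(D)=E_\nu\big[\mathbf 1_{\{\Xi(D)=0\}}(N+2-m(\nu))\big]=\frac{Z(\nu^D)}{Z(\nu)}\{2+m(\nu^D)-m(\nu)\},$$

$$F_x=z\big(\mathbf 1_{\{\Xi(B_{q(x)})=0\}}-\mathbf 1_{\{\Xi(B_x)=0\}}\big).$$

By (1.1) and (1.4),

$$(4.4)\qquad\frac d{dt}\log Z(\nu_t)=\int_AE_{\nu_t}F_x\,dx,\qquad\frac d{dt}m(\nu_t)=\int_AE_{\nu_t}[F_x(N+1-m(\nu_t))]\,dx.$$

An $O(h)$-neighbourhood of a unit sphere has $\nu_t$-measure $O(h)$. Since $F_x=0$ unless $B_x\triangle B_{q(x)}$ is occupied, Lemma 4.5 applies to $F_x$ with $\beta=O(h)$.

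For sets $D,D'$ within Euclidean distance $3$ of a point $x\in A$, Lemma 4.5(i) gives

$$(4.5)\qquad|H_{\nu_t}(D)|\le C,\qquad|H_{\nu_t}(D)-H_{\nu_t}(D')|\le C\nu_t(D\triangle D').$$

*Step 1: the constant.* Let $D=B_x\cup B_y$ with $|x-y|=1$. Let $\nu$ be $z$ times Lebesgue measure on the ball of radius $r$ around $x$. By Lemma 4.5(ii), applied in large cubes, $H_\nu(D)$ converges exponentially fast as $r\to\infty$. Call the limit $\kappa$. By Euclidean invariance it does not depend on $x$ or $y$. The same lemma gives

$$H_{\nu_0}(D)=\kappa+O(e^{-c\operatorname{dist}(x,\partial A)}).$$

*Step 2: dependence on $t$.* Let $\tilde D$ be the union of the cells that meet $D$. The formulas (4.4) also hold for $\nu_t^{\tilde D}$, with integrals over $A\setminus\tilde D$. Subtract the two versions. By Lemma 4.5, the integrands at a point $w\notin\tilde D$ differ by $O(he^{-c|w-x|})$, and the integrals over $\tilde D$ are $O(h)$.

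Thus both $\log\{Z(\nu_t^{\tilde D})/Z(\nu_t)\}$ and $m(\nu_t^{\tilde D})-m(\nu_t)$ have derivative $O(h)$. As $H_{\nu_t}(\tilde D)$ is bounded, its derivative is $O(h)$ too.

Now let $y$ be any point of $B_x\triangle B_{q(x)}$. It lies within $O(h)$ of the unit sphere around $x$. Projecting it onto this sphere and using (4.5) and Step 1, we obtain

$$(4.6)\qquad H_{\nu_t}(B_x\cup B_{q(x)}\cup B_y)=\kappa+O\big(h+e^{-c\operatorname{dist}(x,\partial A)}\big).$$

*Step 3: the mean.* Put $\chi_x=\mathbf 1_{B_x}-\mathbf 1_{B_{q(x)}}$ and

$$F_x^*=z\int\chi_x(y)\,\mathbf 1_{\{(\Xi-\delta_y)(B_x\cup B_{q(x)})=0\}}\,\Xi(dy).$$

If $B_x\triangle B_{q(x)}$ contains at most one point, then $F_x^*=F_x$. Otherwise $F_x^*=0$, and this case has probability $O(h^2)$. By Lemma 4.5(i) and (1.3),

$$E_{\nu_t}[F_x(N+1-m(\nu_t))]=z\int\chi_x(y)H_{\nu_t}(B_x\cup B_{q(x)}\cup B_y)\,\nu_t(dy)+O(h^2).$$

Insert (4.6), use $\int|\chi_x|\,d\nu_t=O(h)$, and integrate over $x$:

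$$\frac d{dt}m(\nu_t)=\kappa z^2\int_A\{\alpha_t(B_x)-\alpha_t(B_{q(x)})\}\,dx+O(h^2L^d+hL^{d-1}).$$

Consider a cell at distance at least $2$ from $\partial A$. On it, $\alpha_0(B_x)=\alpha_0(B_{q(x)})$ and $\alpha_1(B_{q(x)})=|B|+\mathcal E(h)$. The average of $\alpha_1(B_x)$ over the cell is $|B|$, because the lattice translates of the cell tile $\mathbb R^d$. So this cell contributes $-th^d\mathcal E(h)$ to the integral.

The remaining cells have total volume $O(L^{d-1})$, and the integrand is $O(h)$. Integration over $t$ gives (4.1). Formula (4.2) follows from Theorem 4.1(a), since $\Psi$ is Lipschitz.

*Step 4: positivity.* Let $\rho=z|B|<1$. Consider measures $\nu\le z\,dx$ on a fixed cube, and put $\nu_\theta=\nu^D+\theta\mathbf 1_D\nu$ for a Borel set $D$. By (1.4),

$$(4.7)\qquad m(\nu)-m(\nu^D)=\int_0^1\int_DP_{\nu_\theta}(\Xi(B_x)=0)\{1+m(\nu_\theta^{B_x})-m(\nu_\theta)\}\,\nu(dx)\,d\theta.$$

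Let $u_\pm$ be the supremum of $\pm\{m(\nu)-m(\nu^{B_x})\}$ over all such $\nu$ and all $x$. Both numbers are finite and nonnegative. Taking $D$ to be a unit ball in (4.7) gives

$$u_+\le\rho(1+u_-),\qquad u_-\le\rho\max(u_+-1,0)\le\rho^2u_-.$$

Hence $u_-=0$. For a union $D$ of two unit balls, (4.7) now gives $m(\nu)-m(\nu^D)\le2\rho$. So $H_\nu(D)\ge2(1-\rho)e^{-2\rho}$, and the same bound holds for $\kappa$. □

**COROLLARY 4.6.** *Let $d=2$, $0<z<1/\pi$, $z_n=z$ and $0<b<2$. The following are equivalent.*

(i) *$d_{\rm TV}(S_n,S)\to0$ as $h\to0$, uniformly in $1\le L\le h^{-b}$.*

(ii) *$\#\{k\in\mathbb Z^2:k_1^2+k_2^2<R^2\}=\pi R^2+o(R^{2-b})$ as $R\to\infty$.*

PROOF. Condition (A3) holds by Example 1.3. The error $O(h^2L+h)$ in (4.2) tends to $0$ uniformly in the given range. Since $\kappa>0$ and $\operatorname{Var}S$ has order $L^2$, statement (i) is equivalent to $h^{-b}\mathcal E(h)\to0$. With $R=1/h$, this is (ii). □

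Huxley [12] proved that the remainder in (ii) is $O(R^{131/208+\eta})$ for every $\eta>0$, and Hardy [11] proved that it is not $o(R^{1/2})$. So (i) holds for all $b<285/208$ and fails for $b=3/2$. It holds for all $b<3/2$ if and only if the conjectured exponent $1/2$ in the circle problem is correct. By comparison, bounds of order $h|A|$ require $b<1/2$. With the activity of Theorem 4.1(c), the distance is $O(h)$ for every $L$.
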